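\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\renewcommand{\i}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Locally Uniform Stability of Phase Retrieval in Infinite Dimensions\\ Requires Exactly Three Unitary Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a signal $f\in L^2(\R)$, up to a global phase, from the magnitudes $|U_1f|,\dots,|U_kf|$, where the $U_j$ are unitary operators. Liehr, Omer, Pineau and Taylor recently showed that two such measurements can give uniqueness, that two are never stable, and that five can be uniformly stable.

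We construct three unitary operators for which recovery is Lipschitz stable in the natural norms at \emph{every} signal, with a constant that is bounded near every compact set of normalized signals. The same three operators stably determine every positive operator of finite rank, whatever that rank is, among all positive trace class operators. In particular, reconstruction is a convex problem. In finite dimensions $d\ge5$, three unitary measurements do not even give uniqueness for rank one.

The number three is optimal. For any two unitary operators, recovery has no modulus of continuity on any ball. We prove the same for the identity, the Fourier transform and an arbitrary third unitary operator, so the stable version of Wright's conjecture is false, even locally.
\end{abstract}

\section{Introduction}

\subsection{Problem Formulation}
Let $\UU=(U_1,\dots,U_k)$ be linear operators on $L^2(\R)$, and suppose that only the magnitudes $|U_jf|$ of a signal $f$ can be recorded. These do not change when $f$ is multiplied by a unimodular constant, so errors are measured by
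$$
d(f,g):=\inf_{\alpha\in\R}\|f-e^{\i\alpha}g\|_{L^2}.
$$
The \emph{stability constant} $c_\UU(f)$ is the smallest $C\in[0,\infty]$ such that
\begin{equation}\label{eq:stab}
d(f,g)\le C\sum_{j=1}^k\big\||U_jf|-|U_jg|\big\|_{L^2}\qquad\text{for all }g\in L^2(\R).
\end{equation}
We want to know how few measurements can make this constant finite for all signals.

\subsection{(In-)stability in Infinite Dimensions}
For measurements given by a frame, discrete or continuous, the stability constant is never bounded on an infinite-dimensional space \cite{CCD,AG}. Alaifari, Daubechies, Grohs and Yin \cite{ADGY} responded by relaxing the problem. For the Gabor and Cauchy wavelet transforms they proved stability up to a separate phase on each component of a so-called atoll function, with the data measured in a Sobolev norm. Grohs and Rathmair \cite{GR} then bounded the stability constant of a signal, again in Sobolev-type norms, by means of the Cheeger constant of its spectrogram.

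Stability in the $L^2$ norms is known at special signals, such as finite sums of Hermite functions \cite{BDPRT}. However, for short-time Fourier transforms the stability constant is infinite on a dense set \cite{APTW}.

In a different direction, there are infinite-dimensional subspaces of $L^2$ on which $f\mapsto|f|$ is uniformly stable \cite{CDFF,FOPT}. An isometry onto such a subspace is a stable measurement, but it is very far from being surjective.

\subsection{Unitary Measurements}
We consider unitary $U_j$. This is the setting of the Pauli problem: $|U_jf|^2$ is the distribution of an observable in the state $f$. A single unitary measurement says nothing about the phase of $U_jf$, so all information must come from comparing different measurements.

In $\C^d$ with $d\ge5$, four orthonormal bases are necessary and sufficient for uniqueness; see \cite{CHST} and the references there. On $L^2(\R)$, Wright conjectured that $(\mathrm{Id},\mathcal F,U)$ determines every signal for a suitable unitary $U$, where $\mathcal F$ is the Fourier transform \cite{Vogt,JR}. No finite family of fractional Fourier transforms gives uniqueness \cite{FH}.

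The work closest to ours is that of Liehr, Omer, Pineau and Taylor \cite{LOPT}. They prove that two unitary measurements can determine every signal, which settles Wright's conjecture. They also prove that no pair of measurements is stable, and that five suitable measurements are stable with a constant that is uniform over all pure states. This leaves the question of what can be achieved with three.

\subsection{Stability from Three Measurements}
We show that three measurements give Lipschitz stability at every signal, with one global phase and no assumption on the signal.

\begin{theorem}\label{thm:three}
There exist unitary operators $\UU=(U_1,U_2,U_3)$ on $L^2(\R)$, with $U_1=\mathrm{Id}$, that have the following property. For every compact set $K$ of unit vectors there are $C,\delta>0$ such that
$$
d(f,g)\le C\sum_{j=1}^3\big\||U_jf|-|U_jg|\big\|_{L^2}
$$
for all $f\neq0$ with $\operatorname{dist}(f/\|f\|,K)\le\delta$ and all $g\in L^2(\R)$. In particular, $c_\UU$ is finite everywhere and bounded in a neighborhood of every nonzero signal.
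\end{theorem}

For example, the constant is bounded on each class $\{f:\|f'\|+\|xf\|\le R\|f\|\}$, while the competitor $g$ is unrestricted.

Theorem \ref{thm:three} is the rank one case of our main result, Theorem \ref{thm:main}. That result concerns positive trace class operators, that is, mixed states or partially coherent fields. It bounds the trace distance between a state of any finite rank and an arbitrary state by the $L^1$ distance of their three intensities. The operators $U_j$ do not depend on the rank. By contrast, counting parameters shows that in $\C^d$ with $d$ large the number of bases must grow at least linearly with the rank.

Two measurements cannot do this, and neither can a triple that contains both position and momentum.

\begin{theorem}\label{thm:two}
Let $\UU$ be a pair of unitary operators on $L^2(\R)$, or a triple $(\mathrm{Id},\mathcal F,U)$ with $U$ unitary. For every $f\ne0$ and $0<t\le\|f\|$ there are $f_n,g_n$ with $\|f_n-f\|=\|g_n-f\|=t$ such that
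$$
d(f_n,g_n)\to2t\qquad\text{and}\qquad\sum_j\big\||U_jf_n|-|U_jg_n|\big\|_{L^2}\to0 .
$$
Consequently, $c_\UU=\infty$ on a dense $G_\delta$ subset of $L^2(\R)$.
\end{theorem}

The instability of pairs is due to \cite{LOPT}. We include a proof because we need it in this localized form, and because the same argument covers Wright's triples. Together, the two theorems show that \emph{three is the least number of unitary measurements for which phase retrieval can be stable at every signal}.

Let us say what we do not prove. Our constants come from a compactness argument, and we do not claim that they are bounded over all of $L^2(\R)$. Whether three measurements can be uniformly stable in that sense is not settled here. Thus the result of \cite{LOPT} for five measurements and ours do not contain one another. Also, our operators come from an inductive construction, and are not proposed as a model of an existing device.

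\subsection{Proof Strategy}
\begin{itemize}
\item Each vector $e_k$ of an orthonormal basis is examined by two of the three measurements. These two treat certain auxiliary vectors in the same way, except for a rotation that involves $e_k$. The difference of their intensities therefore reveals information about the $k$th coordinate. Reading off a coordinate by coupling it to an auxiliary variable is an idea familiar from direct measurements of wave functions \cite{Lundeen}.

\item The signal also has unknown components along the auxiliary vectors, and these contaminate the reading. The third measurement has not yet been used on them, so they can be examined in their turn. The rotation is chosen such that the contamination has half the weight of the wanted term, which allows it to be absorbed. This process never ends, so it has no analog in finite dimensions.

\item We obtain two estimates for the difference $\Delta$ of two states with similar intensities. Lemma \ref{lem:mass} controls the mass of the tail of $\Delta$. Lemma \ref{lem:key} bounds the correlation between the tail and a fixed coordinate by the tail--tail block of $\Delta$.

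\item Suppose that one state has finite rank and the intensities agree. Then the correlation is linear in the size of the tail, while the tail--tail block is quadratic. This forces the tail to vanish. The same two estimates provide the compactness that turns uniqueness into a Lipschitz bound.
\end{itemize}
Lifting to operators and exploiting positivity are standard in finite dimensions; see \cite{CSV,DH,KKRT}, and \cite{Vor} for unitary measurements.

\subsection{Outline}
Section \ref{sec:prep} contains the construction and its basic properties. In Section \ref{sec:main} we state the main result, deduce Theorem \ref{thm:three} and prove Theorem \ref{thm:two}. The main result is proved in Section \ref{sec:proof}.

\section{Preparatory Results}\label{sec:prep}
Let $\HH=\ell^2(\N)$ with standard basis $(e_k)_{k\ge1}$. Let $P_n$ be the orthogonal projection onto $\spn\{e_1,\dots,e_n\}$, with $P_0=0$, and put $Q_n:=\mathrm{Id}-P_n$. Inner products are linear in the first argument, and $y\otimes z$ is the operator $h\mapsto\langle h,z\rangle y$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ is the trace norm. Factoring through $B^{1/2}$ shows that a positive trace class operator $B$ satisfies
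\begin{equation}\label{eq:cs}
\|Q_nB\|_1\le\big(\tr(Q_nB)\,\tr B\big)^{1/2}.
\end{equation}

\subsection{Intensities}
Let $U_1,U_2,U_3:\HH\to L^2(X)$ be unitary. For a self-adjoint trace class operator $\Delta=\sum_p\lambda_p\,y_p\otimes y_p$ we define the \emph{intensities} and their total size by
$$
I_j(\Delta):=\sum_p\lambda_p|U_jy_p|^2\in L^1(X),\qquad \DD(\Delta):=\sum_{j=1}^3\|I_j(\Delta)\|_{L^1}.
$$
For $T\in L^\infty(X)$, acting by multiplication, we have $\int T\,I_j(\Delta)=\tr(U_j^*TU_j\Delta)$. Hence $I_j$ is well defined and linear, $\DD(\Delta)\le3\|\Delta\|_1$, and
\begin{equation}\label{eq:dual}
\Big|\tr\Big(\sum_{j=1}^3U_j^*T_jU_j\,\Delta\Big)\Big|\le\max_j\|T_j\|_{L^\infty}\cdot\DD(\Delta).
\end{equation}

\subsection{The Three Measurements}\label{sec:construction}
For $k\ge1$ let $B_k:=\{e_m,\i e_m:\ 1\le m<k\}$, and let $\Omega_k:=\C\times\{\pm1\}^{B_k}$ carry the product of the standard complex Gaussian measure and the uniform measure. Its coordinates are a Gaussian variable $\gamma_k$ with $\mathbb E|\gamma_k|^2=1$ and signs $r_{k,b}$, $b\in B_k$. We set
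$$
X:=\N\times\prod_{k\ge1}\Omega_k,
$$
with the counting measure on $\N$, and denote points of $X$ by $(l,\omega_1,\omega_2,\dots)$.

Let $L_k\subset L^2(X)$ consist of the functions that vanish for $l>k$ and depend only on $l,\omega_1,\dots,\omega_k$. These spaces increase, $L_0=\{0\}$, and their union is dense. We fix a sequence $\varphi_k\in L_k$ with dense span in $L^2(X)$. Finally, we put
$$
s_k:=\chi_{\{l=k\}},\qquad \xi_k:=k^{-1/2}\,\gamma_k\,\chi_{\{l\le k\}}.
$$
These are unit vectors, and
\begin{equation}\label{eq:orth}
L_{k-1},\quad \C s_k,\quad \C\xi_k,\quad r_{k,b}L_{k-1}\ \ (b\in B_k)
\end{equation}
are mutually orthogonal subspaces of $L_k$.

We define $U_1,U_2,U_3$ on the basis vectors in stages. A value, once assigned, is never changed. After stage $k$ the following will hold.
\begin{itemize}
\item[(a)] Each $U_j$ is defined on finitely many basis vectors, among them $e_1,\dots,e_k$, and maps their span isometrically into $L_k$.
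\item[(b)] For each $p>k$, at least one of the $U_j$ is undefined on $e_p$.
\item[(c)] The range of each $U_j$ contains $\varphi_1,\dots,\varphi_k$.
\end{itemize}
For $k=0$ nothing is defined. Suppose that stage $k-1$ is complete. We call $e_p$ \emph{new} if $p>k$ and $e_p$ has not been used so far.

By (b) there is an index $i=i(k)$ such that $U_i$ is undefined on $e_k$. Let $i'=i'(k)$ be one of the other two indices. Choose a new basis vector $z_k$. For each $b\in B_k$ choose $k-1$ further new basis vectors, and an isometry $C_{k,b}$ of $P_{k-1}\HH$ onto their span. Let $Y_k$ be the span of all these new vectors. For $j\in\{i,i'\}$ define
$$
\widetilde U_jz_k:=s_k,\qquad \widetilde U_jC_{k,b}h:=r_{k,b}\,U_jh\quad(h\in P_{k-1}\HH,\ b\in B_k),
$$
and let $\widetilde U_ie_k:=\xi_k$. With $\alpha_b:=2^{-m}$ for $b\in\{e_m,\i e_m\}$, put
$$
d_k:=\kappa_kz_k+\sum_{b\in B_k}\alpha_b\,C_{k,b}b\in Y_k,
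$$
where $\kappa_k>0$ is chosen such that $\|d_k\|=1$. Since $\sum_b\alpha_b^2\le2/3$, we have $\kappa_k^2\ge1/3$. Let $R_k$ be the rotation of $\C e_k\oplus Y_k$ given by
$$
R_ke_k=\tfrac35e_k+\tfrac45d_k,\qquad R_kd_k=-\tfrac45e_k+\tfrac35d_k,
$$
and by the identity on the orthogonal complement of $e_k$ and $d_k$. We now set
$$
U_i:=\widetilde U_iR_k\ \text{ on }\C e_k\oplus Y_k,\qquad U_{i'}:=\widetilde U_{i'}\ \text{ on }Y_k.
$$
If some $U_j$ is still undefined on $e_k$, we put $U_je_k:=\xi_k$. By \eqref{eq:orth}, all three maps are still isometric.

To finish the stage, consider each $j$ for which $\varphi_k$ is not yet in the range of $U_j$. Take one more new basis vector, a different one for each $j$, and let $U_j$ map it to the normalized component of $\varphi_k$ orthogonal to the present range.

Now (a) and (c) hold. So does (b), because each new vector has been used by at most two of the maps. In the limit we obtain three isometries with dense range, hence three unitary operators $U_j:\HH\to L^2(X)$. They are fixed from now on.

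\subsection{Comparing Two Measurements}
By (a) we have
\begin{equation}\label{eq:filt}
U_jP_n\HH\subset L_n\qquad(j=1,2,3,\ n\ge0).
\end{equation}
Put $w_k:=\frac45e_k-\frac25d_k$. Then $R_k^*y=y+\langle y,d_k\rangle w_k$ for $y\in Y_k$. Applying this to $y=z_k$ and to $y=C_{k,b}h$ gives, with $i=i(k)$ and $i'=i'(k)$,
\begin{align}
U_i^*s_k-U_{i'}^*s_k&=\kappa_kw_k,\label{eq:id1}\\
U_i^*(r_{k,b}U_ih)-U_{i'}^*(r_{k,b}U_{i'}h)&=\alpha_b\langle h,b\rangle w_k\qquad(h\in P_{k-1}\HH,\ b\in B_k).\label{eq:id2}
\end{align}
Both $(e_k)_{k>n}$ and $(d_k)_{k>n}$ are orthonormal systems in $Q_n\HH$, and the first is complete there. The triangle inequality and Bessel's inequality therefore give
\begin{equation}\label{eq:frame}
\Big(\sum_{k>n}|\langle y,w_k\rangle|^2\Big)^{1/2}\ge\tfrac45\|Q_ny\|-\tfrac25\|Q_ny\|=\tfrac25\|Q_ny\|\qquad(y\in\HH).
\end{equation}

The first consequence is that the intensities detect the mass of the tail.

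\begin{lemma}\label{lem:mass}
The operator $Z_n:=\sum_{j=1}^3U_j^*\chi_{\{l>n\}}U_j$ satisfies
$$
Z_n=Q_nZ_nQ_n,\qquad \tfrac1{40}Q_n\le Z_n\le3Q_n,\qquad |\tr(Z_n\Delta)|\le\DD(\Delta)
$$
for every self-adjoint trace class operator $\Delta$.
\end{lemma}
\begin{proof}
By \eqref{eq:filt} we have $Z_nP_n=0$. This gives the identity and the upper bound. The last claim is a case of \eqref{eq:dual}. Since $s_k$ is a unit vector supported in $\{l=k\}$, \eqref{eq:id1} and \eqref{eq:frame} yield
$$
\langle Z_ny,y\rangle\ge\sum_{k>n}\Big(|\langle U_{i(k)}y,s_k\rangle|^2+|\langle U_{i'(k)}y,s_k\rangle|^2\Big)
\ge\frac12\sum_{k>n}\kappa_k^2|\langle y,w_k\rangle|^2\ge\frac2{75}\|Q_ny\|^2.\qedhere
$$
\end{proof}

The second consequence is the key estimate of the paper. Its constant does not depend on $n$.

\begin{lemma}\label{lem:key}
Let $\Delta$ be self-adjoint and of trace class. For all $1\le m\le n$ and $L>0$,
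$$
\|Q_n\Delta e_m\|\le2^{m+5}\Big(L\,\DD(\Delta)+L\,\|Q_n\Delta Q_n\|_1+L^{-1}\|Q_n\Delta\|_1\Big).
$$
\end{lemma}
\begin{proof}
Denote the expression in brackets by $\Theta$. Fix $b\in\{e_m,\i e_m\}$ and a finitely supported real sequence $(c_k)_{k>n}$ with $\sum c_k^2\le1$. Put
$$
S_j:=\sum_{k:\,i(k)=j}c_kr_{k,b}-\sum_{k:\,i'(k)=j}c_kr_{k,b},\qquad w:=\sum_{k>n}c_kw_k\in Q_n\HH .
$$
By \eqref{eq:id2},
\begin{equation}\label{eq:sum}
\sum_{j=1}^3U_j^*(S_jU_jh)=2^{-m}\langle h,b\rangle w\qquad(h\in P_n\HH).
\end{equation}
The functions $S_j$ are not uniformly bounded, so we truncate them to $T_j:=S_j\chi_{\{|S_j|\le L\}}$. Each $S_j$ is a sum of independent signs whose coefficients have $\ell^2$ norm at most one. Hence
$$
\mathbb E\,T_j=0,\qquad \mathbb E\,(S_j-T_j)^2\le L^{-2}\,\mathbb E\,S_j^4\le3L^{-2}.
$$
Moreover, $S_j$ and $T_j$ depend only on the $\omega_k$ with $k>n$. For $h,h'\in P_n\HH$ it follows from \eqref{eq:filt} that
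$$
\langle T_jU_jh,U_jh'\rangle=0,\qquad \|(S_j-T_j)U_jh\|\le\sqrt3\,L^{-1}\|h\|.
$$
Therefore the self-adjoint operator $A:=\sum_jU_j^*T_jU_j$ satisfies $\|A\|\le3L$ and $P_nAP_n=0$. By \eqref{eq:sum},
$$
AP_n=2^{-m}\,w\otimes b+G,\qquad G=Q_nGP_n,\qquad\|G\|\le3\sqrt3\,L^{-1}.
$$
Splitting $A$ into blocks, we obtain
$$
\tr(A\Delta)=\tr(AQ_n\Delta Q_n)+2^{1-m}\re\langle w,\Delta b\rangle+2\re\tr(GP_n\Delta Q_n).
$$
The left-hand side is at most $L\,\DD(\Delta)$ in modulus, by \eqref{eq:dual}. Since $6\sqrt3<11$, we conclude that
$$
|\re\langle w,\Delta b\rangle|\le11\cdot2^{m-1}\Theta .
$$
Now take the supremum over $(c_k)$, and combine the two choices of $b$. This gives
$$
\Big(\sum_{k>n}|\langle w_k,\Delta e_m\rangle|^2\Big)^{1/2}\le11\sqrt2\cdot2^{m-1}\Theta ,
$$
and the claim follows from \eqref{eq:frame}.
\end{proof}

\subsection{Finite Matrices}
\begin{lemma}\label{lem:finite}
Let $\Delta$ be self-adjoint with $\Delta=P_n\Delta P_n$ for some $n$. If $\DD(\Delta)=0$, then $\Delta=0$.
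\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write
$$
\Delta=\Delta'+h\otimes e_n+e_n\otimes h+t\,e_n\otimes e_n,
$$
where $\Delta'=P_{n-1}\Delta P_{n-1}$, $h\in P_{n-1}\HH$ and $t\in\R$. Let $i=i(n)$. On $\{l\le n\}$ we have $U_ie_n=\beta\gamma_n+\psi$, with $\beta=\frac35n^{-1/2}$ and $\psi=\frac45\widetilde U_id_n$. Hence, almost everywhere on this set,
$$
0=I_i(\Delta)=I_i(\Delta')+2\re\big(U_ih\cdot\overline{(\beta\gamma_n+\psi)}\big)+t\,|\beta\gamma_n+\psi|^2 .
$$
None of the functions $I_i(\Delta')$, $U_ih$, $\psi$ depends on $\gamma_n$. The right-hand side is thus a polynomial in $\gamma_n$ and $\overline{\gamma_n}$, and its coefficients vanish almost everywhere.

The coefficient of $|\gamma_n|^2$ gives $t=0$. The coefficient of $\overline{\gamma_n}$ then gives $U_ih=0$ on $\{l\le n\}$, so $h=0$ by \eqref{eq:filt}. Thus $\Delta=\Delta'$, and the induction hypothesis applies.
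\end{proof}

\section{Stability of Reconstruction from Three Measurements}\label{sec:main}
We can now state the main result. For an orthogonal projection $E$ we write $E^\perp:=\mathrm{Id}-E$.

\begin{theorem}\label{thm:main}
Let $U_1,U_2,U_3$ be the operators of Section \ref{sec:construction}. For every orthogonal projection $E$ of finite rank there are $C,\delta>0$ such that the following holds for all positive trace class operators $\rho,\sigma$ on $\HH$.
\begin{itemize}
\item[(i)] If $\|E^\perp y\|\le\delta\|y\|$ for all $y$ in the range of $\rho$, then
$$
\|\rho-\sigma\|_1\le C\sum_{j=1}^3\|I_j(\rho)-I_j(\sigma)\|_{L^1}.
$$
\item[(ii)] Without any assumption on $\rho$,
$$
\|\rho-\sigma\|_1\le C\Big(\sum_{j=1}^3\|I_j(\rho)-I_j(\sigma)\|_{L^1}+\tr(E^\perp\rho)\Big).
$$
\end{itemize}
\end{theorem}

Part (i) applies to every $\rho$ of finite rank, with $E$ the projection onto its range. The constant does not depend on the eigenvalues of $\rho$, and nothing is assumed about $\sigma$.

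\begin{remark}\label{rem:transfer}
The space $X$ is a standard, non-atomic, $\sigma$-finite measure space of infinite measure. It is therefore isomorphic to $\R$ with Lebesgue measure, up to null sets, and we may regard the $U_j$ as maps onto $L^2(\R)$. Replacing $U_j$ by $U_jU_1^*$, we obtain Theorem \ref{thm:main} for three unitary operators on $L^2(\R)$, the first of which is the identity.
\end{remark}

We give two applications and then turn to optimality. The proof of Theorem \ref{thm:main} follows in Section \ref{sec:proof}.

\subsection{Example I: Signals}
\begin{proof}[Proof of Theorem \ref{thm:three}]
We use the operators of Remark \ref{rem:transfer}. For $y\in K$ let $C_y,\delta_y$ be the constants of Theorem \ref{thm:main} for $E=y\otimes y$. Cover $K$ by finitely many open balls with centers $y\in K$ and radii $\delta_y/2$. Let $\delta$ be the smallest of these radii, and let $C_0$ be the largest of the corresponding constants $C_y$.

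If $\operatorname{dist}(f/\|f\|,K)\le\delta$, then $f/\|f\|$ is within $\delta_y$ of one of the centers $y$. So Theorem \ref{thm:main}(i) applies to $\rho=f\otimes f$ and $\sigma=g\otimes g$. With the Cauchy--Schwarz inequality it gives
$$
\|f\otimes f-g\otimes g\|_1\le C_0\big(\|f\|+\|g\|\big)\sum_{j=1}^3\big\||U_jf|-|U_jg|\big\|_{L^2}.
$$
On the other hand, computing the eigenvalues of $f\otimes f-g\otimes g$ shows that
$$
\|f\otimes f-g\otimes g\|_1^2=\big(\|f\|^2+\|g\|^2\big)^2-4|\langle f,g\rangle|^2\ge\tfrac12\,d(f,g)^2\big(\|f\|+\|g\|\big)^2 .
$$
The estimate follows with $C=\sqrt2\,C_0$. Finally, $c_\UU(0)=1/3$.
\end{proof}

\subsection{Example II: Convex Reconstruction from Noisy Data}
Let $\rho\ge0$ have finite rank. Suppose that we are given $a_1,a_2,a_3\in L^1$ with $\sum_j\|a_j-I_j(\rho)\|_{L^1}\le\eta$. The set
$$
\Big\{\sigma\ge0:\ \sum_{j=1}^3\|a_j-I_j(\sigma)\|_{L^1}\le\eta\Big\}
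$$
is convex and contains $\rho$. By Theorem \ref{thm:main}(i), each of its elements satisfies $\|\sigma-\rho\|_1\le2C\eta$. Reconstruction is thus a convex feasibility problem, as in \cite{DH}. It needs neither a rank constraint nor prior knowledge of the range of $\rho$.

\subsection{Two Measurements and Wright's Triples}
In this subsection $U_1,\dots,U_k$ are the operators of Theorem \ref{thm:two}. So either $k=2$, or $k=3$ with $U_1=\mathrm{Id}$ and $U_2=\mathcal F$.

\begin{lemma}\label{lem:tangent}
For every $f\in L^2(\R)$ there are unit vectors $v_n$ such that $\langle f,v_n\rangle\to0$ and $\|\re(\overline{U_jf}\,U_jv_n)\|_{L^1}\to0$ for $j=1,\dots,k$.
\end{lemma}
\begin{proof}
Fix $\Lambda>0$. Let $\chi_j:=\chi_{[-\Lambda,\Lambda]}$ for $j<k$, let $\chi_k:=1$, and put $\Pi_j:=U_j^*\chi_jU_j$. We need two properties of the projections $\Pi_j$ with $j<k$.

First, the product of two different ones is compact. This is vacuous for $k=2$, and for $k=3$ the product is a Hilbert--Schmidt operator.

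Second, there is a weakly null sequence of unit vectors $q_n$ with $\Pi_jq_n\to0$ for all $j<k$. For $k=2$ take an orthonormal sequence in $\ker\Pi_1$. For $k=3$ take $q_n(x)=e^{2\pi\i nx}q(x-n)$ with a fixed unit vector $q$.

Write $U_jf=\theta_j|U_jf|$ with $|\theta_j|=1$, and define
$$
N_jv:=U_j^*\big(\chi_j\theta_j\re(\overline{\theta_j}\,U_jv)\big).
$$
These real-linear maps are orthogonal projections for the inner product $\re\langle\cdot,\cdot\rangle$. They satisfy $N_j=N_j\Pi_j=\Pi_jN_j$ and $N_j(\i N_jv)=0$. We claim that
\begin{equation}\label{eq:claim}
\text{some weakly null sequence of unit vectors $v_n$ satisfies $N_jv_n\to0$ for all $j\le k$.}
\end{equation}
Suppose not. Then the positive operator $S:=\sum_jN_j$ has a finite-dimensional kernel and is invertible on the orthogonal complement of that kernel. Hence there is a bounded, weakly null sequence $h_n$ with $Sh_n-q_n\to0$. Put
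$$
y_n:=N_kh_n=q_n-\sum_{j<k}N_jh_n+o(1).
$$
Then $N_k(\i y_n)=0$. For $j<k$ we also have $N_j(\i y_n)\to0$. Indeed, $N_j(\i q_n)\to0$ and $N_j(\i N_jh_n)=0$, while for $j'<k$ with $j'\ne j$ compactness gives
$$
N_j(\i N_{j'}h_n)=N_j\Pi_j\Pi_{j'}(\i N_{j'}h_n)\to0 .
$$
Since $\i y_n$ is weakly null and \eqref{eq:claim} is assumed to fail, it follows that $y_n\to0$. But then
$$
1=\re\langle q_n,q_n\rangle=\sum_{j<k}\re\langle N_jq_n,h_n\rangle+o(1)\to0,
$$
a contradiction. This proves \eqref{eq:claim}.

Finally, every unit vector $v$ satisfies
$$
\|\re(\overline{U_jf}\,U_jv)\|_{L^1}\le\|f\|\,\|N_jv\|+\|(1-\chi_j)U_jf\|.
$$
The last term tends to zero as $\Lambda\to\infty$, so a diagonal choice completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $f_n:=f+tv_n$ and $g_n:=f-tv_n$, with $v_n$ from Lemma \ref{lem:tangent}. Then
$$
\big\||U_jf_n|-|U_jg_n|\big\|_{L^2}^2\le\big\||U_jf_n|^2-|U_jg_n|^2\big\|_{L^1}=4t\,\|\re(\overline{U_jf}\,U_jv_n)\|_{L^1}\to0,
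$$
whereas
$$
d(f_n,g_n)^2=\|f_n\|^2+\|g_n\|^2-2|\langle f_n,g_n\rangle|\to2(\|f\|^2+t^2)-2(\|f\|^2-t^2)=4t^2 .
$$
Thus $c_\UU$ is unbounded on every ball. The sets $\{c_\UU\le N\}$ are closed by \eqref{eq:stab}, so they are nowhere dense. Baire's theorem gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
For an orthogonal projection $E$ of finite rank, let $\mathcal C(E)$ be the cone of all self-adjoint trace class operators $\Delta$ with $E^\perp\Delta E^\perp\ge0$. It contains $\sigma-\rho$ whenever $\sigma\ge0$ and $\rho=E\rho E$. We shall prove that there is a constant $C_0\ge1$, depending on $E$, such that
\begin{equation}\label{eq:cone}
\|\Delta\|_1\le C_0\,\DD(\Delta)\qquad\text{for all }\Delta\in\mathcal C(E).
\end{equation}

\medskip\noindent{\bf Step 1.} We first prove uniqueness: \emph{if a self-adjoint trace class operator $\Delta$ has finitely many negative eigenvalues, counted with multiplicity, and $\DD(\Delta)=0$, then $\Delta=0$.}

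Suppose that $\|\Delta\|_1=1$, and write $\Delta=\Delta_+-\Delta_-$ for the decomposition into positive and negative parts. Since $\tr\Delta=\int I_1(\Delta)=0$, the finite rank operator $\Delta_-$ is nonzero. Let $F$ be the projection onto its range, and let $\lambda>0$ be its smallest nonzero eigenvalue. Put $\tau_n:=\|Q_nF\|$, so that $\tau_n\to0$.

We have $\tr(Q_n\Delta_-)\le\tau_n^2$. By Lemma \ref{lem:mass},
$$
\tr(Q_n\Delta_+)\le40\tr(Z_n\Delta_+)=40\tr(Z_n\Delta_-)\le120\,\tau_n^2 .
$$
Together with \eqref{eq:cs} this gives
$$
\|Q_n\Delta Q_n\|_1\le121\,\tau_n^2,\qquad\|Q_n\Delta\|_1\le12\,\tau_n .
$$
On the range of $F$ the operator $\Delta$ is invertible, with inverse of norm $1/\lambda$. Hence $\lambda\tau_n\le\|Q_n\Delta F\|$. For $M\le n$ we split $F=P_MF+Q_MF$ and apply Lemma \ref{lem:key}:
$$
\lambda\tau_n\le\sum_{m\le M}\|Q_n\Delta e_m\|+12\,\tau_n\tau_M
\le\Big(2^{M+6}\big(121\,L\tau_n+12\,L^{-1}\big)+12\,\tau_M\Big)\tau_n .
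$$
Choose first $M$, then $L$, and then $n$ so large that the outer bracket is at most $\lambda/2$. Then $\tau_n=0$, and so $Q_n\Delta=0$. Lemma \ref{lem:finite} now gives $\Delta=0$, a contradiction.

\medskip\noindent{\bf Step 2.} Suppose that \eqref{eq:cone} fails. Then there are $\Delta_\nu\in\mathcal C(E)$ with $\|\Delta_\nu\|_1=1$ and $\DD(\Delta_\nu)\to0$. In this step we show that their tails are uniformly small:
\begin{equation}\label{eq:tight}
\lim_{n\to\infty}\limsup_{\nu\to\infty}\|Q_n\Delta_\nu\|_1=0 .
\end{equation}
Put $\varepsilon_n:=\|Q_nE\|$, so that $\varepsilon_n\to0$. Write
$$
\Delta_\nu=A_\nu+B_\nu,\qquad A_\nu:=\Delta_\nu E+E\Delta_\nu E^\perp,\qquad B_\nu:=E^\perp\Delta_\nu E^\perp\ge0 .
$$
Then $\|Q_nA_\nu Q_n\|_1\le2\varepsilon_n$. By Lemma \ref{lem:mass},
\begin{equation}\label{eq:B}
\tr(Q_nB_\nu)\le40\tr(Z_nB_\nu)\le40\big(\DD(\Delta_\nu)+|\tr(Z_nA_\nu)|\big)\le40\,\DD(\Delta_\nu)+240\,\varepsilon_n .
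\end{equation}
Hence $\limsup_\nu\|Q_n\Delta_\nu Q_n\|_1\le242\,\varepsilon_n$. For $M\le n$, Lemma \ref{lem:key} yields
$$
\limsup_{\nu}\|Q_n\Delta_\nu E\|_1\le\limsup_\nu\sum_{m\le M}\|Q_n\Delta_\nu e_m\|+\varepsilon_M
\le2^{M+6}\big(242\,L\varepsilon_n+L^{-1}\big)+\varepsilon_M .
$$
Letting $n\to\infty$, then $L\to\infty$, and then $M\to\infty$, we find that
$$
\lim_{n\to\infty}\limsup_{\nu\to\infty}\|Q_n\Delta_\nu E\|_1=0 .
$$
The other two parts of $\Delta_\nu$ are handled directly. We have $\|Q_nE\Delta_\nu E^\perp\|_1\le\varepsilon_n$. By \eqref{eq:cs} we have $\|Q_nB_\nu\|_1\le\tr(Q_nB_\nu)^{1/2}$, which is controlled by \eqref{eq:B}. This proves \eqref{eq:tight}.

\medskip\noindent{\bf Step 3.} We pass to a subsequence along which the finite matrices $P_n\Delta_\nu P_n$ converge for every $n$. Since
$$
\|\Delta_\nu-P_n\Delta_\nu P_n\|_1\le2\|Q_n\Delta_\nu\|_1,
$$
it follows from \eqref{eq:tight} that this subsequence is Cauchy in the trace norm. Its limit $\Delta$ belongs to $\mathcal C(E)$ and satisfies $\|\Delta\|_1=1$ and $\DD(\Delta)=0$.

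The quadratic form of $\Delta$ is nonnegative on a subspace of finite codimension, so $\Delta$ has finitely many negative eigenvalues. This contradicts Step 1, and \eqref{eq:cone} is proved.

\medskip\noindent{\bf Step 4.} It remains to deduce the theorem. Let $\Delta:=\sigma-\rho$. For any $\widetilde\Delta\in\mathcal C(E)$, the estimates \eqref{eq:cone} and $\DD\le3\|\cdot\|_1$ give
\begin{equation}\label{eq:pert}
\|\Delta\|_1\le C_0\,\DD(\Delta)+4C_0\,\|\widetilde\Delta-\Delta\|_1 .
\end{equation}
The choice $\widetilde\Delta:=\Delta+E^\perp\rho E^\perp$ proves (ii) with $C=4C_0$.

For (i), let $\delta:=1/(16C_0)$ and let $F$ be the projection onto the closure of the range of $\rho$. By assumption, $\|E^\perp F^\perp-E^\perp\|=\|E^\perp F\|\le\delta$. Since $F^\perp\Delta F^\perp=F^\perp\sigma F^\perp\ge0$, the operator
$$
\widetilde\Delta:=\Delta+E^\perp\big(F^\perp\Delta F^\perp-\Delta\big)E^\perp
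$$
belongs to $\mathcal C(E)$, and $\|\widetilde\Delta-\Delta\|_1\le2\delta\|\Delta\|_1$. The last term of \eqref{eq:pert} is then at most $\frac12\|\Delta\|_1$. Hence $\|\Delta\|_1\le2C_0\,\DD(\Delta)$, which proves (i). \qed

\end{document}
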